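\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\ul}{\underline}
\nc{\wt}{\widetilde}
\nc{\D}{\on{D}}
\nc{\Gr}{\on{Gr}}
\nc{\Ran}{\on{Ran}}
\nc{\Rat}{\on{Rat}}
\nc{\Germ}{\on{Germ}}
\nc{\Funct}{\on{Funct}}
\nc{\Hom}{\on{Hom}}
\nc{\Vect}{\on{Vect}}
\nc{\ev}{\on{ev}}
\nc{\pr}{\on{pr}}
\nc{\fact}{{\on{fact}}}
\nc{\mmod}{\text{-}\mathbf{mod}}
\nc{\fL}{\mathfrak L}
\nc{\BA}{\mathbb A}
\nc{\BG}{\mathbb G}
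\nc{\bA}{\mathbf A}
\nc{\bB}{\mathbf B}
\nc{\bL}{\mathbf L}
\nc{\bM}{\mathbf M}
\nc{\CF}{\mathcal F}
\nc{\CG}{\mathcal G}
\nc{\CH}{\mathcal H}
\nc{\CO}{\mathcal O}

\begin{document}

\title[Factorization module categories coming from loop groups]{Which factorization module categories \\ are representations of loop groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

We characterize the factorization module categories over the affine Grassmannian of a reductive group that come from categorical representations of its loop group. We also prove that the passage from representations to factorization module categories is fully faithful for every connected affine algebraic group, at every level, and over any family of marked points.

\ssec{How can fusion remember an action?}

\sssec{}
Let $x_0$ be a point of a smooth curve $X$, and let $\fL(G)$ be the loop group at $x_0$ of a reductive group $G$. Chen, Fu, Gaitsgory and Yang constructed a functor
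$$\Phi:\D(\fL(G))\mmod\to \D(\Gr_G)\mmod^\fact_{x_0}$$
that preserves the underlying DG category. Their main theorem is that $\Phi$ is fully faithful \cite[Theorem 2.1.6]{CFGY}. They also show that it is not essentially surjective. They leave the description of its image open, without proposing a conjecture \cite[Remark 2.1.9]{CFGY}.

\sssec{}
Our approach starts from an elementary formula. Let $g$ be a rational function on $X$, and let $q$ be a nonzero function such that both $q$ and $qg$ vanish to order $n$ at $x_0$. The family
\begin{equation}\label{e:path}
h(s)=\frac{q}{q+s}\cdot g
\end{equation}
vanishes to order $n$ at $x_0$ for $s\neq0$, and it equals $g$ at $s=0$.

Applied in rational coordinates on $G$, this exhibits rational loops as limits of elements of the $n$-th congruence subgroup $K_n$. A factorization module category records what happens when the poles of $h(s)$ run into $x_0$. One may therefore hope to recover the action of $g$ on a $K_n$-invariant object as a limit of trivial actions.

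\ssec{What we prove}

\sssec{}
We allow $G$ to be any connected affine algebraic group, and we twist D-modules by any level $\kappa$. We also replace $x_0$ by a nonempty finite set $\ul x_0$ of points depending on a parameter scheme $S_0$. These points may collide.

\begin{thmA}
For all such $G$, $\kappa$ and $\ul x_0$, the functor
$$\Phi:\D_\kappa(\fL(G)_{\ul x_0})\mmod\to \D_\kappa(\Gr_G)\mmod^\fact_{\ul x_0}$$
is fully faithful.
\end{thmA}

Connectedness is necessary, see Remark \ref{r:disconnected}.

\sssec{}
To describe the image, suppose for the moment that $S_0$ is a point. Let $\bM$ be a factorization module category with underlying category $M$. Assume that $\bM$ is \emph{tight}, meaning that its unit insertion functors have continuous right adjoints, linear over the base.

The poles of a family $g$ of rational maps $X\dashrightarrow G$ define a point of the Beilinson--Drinfeld Grassmannian. The objects of $\bM$ supported at this point form a family of categories $\bM^g$. Where $g$ is regular at $\ul x_0$, this family is constant with fiber $M$.

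Consider families $g$ that depend, among other parameters, on $s\in\BA^1$, and that lie in $K_n$ for $s\ne0$. A compact object $m\in M$ has \emph{conductor $\le n$} if, for each such $g$, the constant family $m$ extends across $s=0$ to a universally locally acyclic object of $\bM^g$. We call $\bM$ \emph{smooth} if it is tight and objects of finite conductor generate $M$. Definition \ref{d:smooth} gives the general version, which does not assume compact generation.

\begin{thmB}
For reductive $G$, and all $\kappa$ and $\ul x_0$, the functor $\Phi$ is an equivalence onto the full 2-subcategory of smooth factorization module categories.
\end{thmB}

The criterion asks only that certain extensions exist. It requires no compatibilities among them. Local triviality of the families $\bM^g$ would not be enough, see Proposition \ref{p:example}.

\sssec{}
Both theorems rest on Theorem \ref{t:rigid}: a D-module on the space of rational maps $X\dashrightarrow G$ that is equivariant for a congruence subgroup is constant.

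\ssec{Earlier work, and what remains open}

\sssec{}
The functor $\Phi$ and the reduction to generators in Sect.~\ref{ss:reduction} come from \cite{CFGY}. So does the idea of spreading a loop into a family with a moving pole, which underlies the Main Lemma of \cite[Sect.~8]{CFGY}.

The proof in that paper uses the ind-properness of $\Gr_G$, geometric class field theory, Koszul duality, and a contraction of $\BA^1$ to the marked point. Our proof of Theorem A uses none of these. From \cite{CFGY} we take definitions and standard facts about loop group actions, but not the main theorem.

\sssec{}
Homological contractibility of spaces of rational maps, which goes back to Beilinson and Drinfeld, is established in \cite{Ga1}; see also \cite{Ba,GL}. Lemma \ref{l:contractible} is a variant of it. It says that constant D-modules form a full subcategory. What Theorem \ref{t:rigid} adds is that every equivariant D-module lies in that subcategory. The use of the logarithmic local system in Sect.~\ref{ss:nearby} follows Beilinson \cite{Be}.

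\sssec{}
Bogdanova \cite{Bo} proved a spectral analog of full faithfulness for local systems with restricted variation. We do not prove the unrestricted spectral conjecture or the Whittaker conjecture of \cite[Sect.~0.3]{CFGY}.

For non-reductive $G$ we show that the underlying category of a smooth module carries a canonical loop group action. We do not characterize the image of $\Phi$ in that case.

\ssec{Plan of the paper}

Sect.~\ref{s:background} collects background, and Sect.~\ref{s:statement} sets up Theorem A. In Sect.~\ref{s:germs} we rewrite factorization functors as sections over a space of germs and state Theorem B precisely. Sect.~\ref{s:rigid} proves the rigidity theorem. Sects.~\ref{s:proofA} and \ref{s:proofB} prove Theorems A and B. Sect.~\ref{s:example} contains the counterexample.

\ssec{Conventions}

\sssec{}
The ground field $k$ is algebraically closed of characteristic $0$, and $X$ is a smooth connected curve. DG categories are cocomplete and functors between them are continuous. Pullback of D-modules means $!$-pullback.

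\sssec{}
We fix an affine scheme $S_0$ of finite type and a nonempty finite set $\ul x_0\subset X(S_0)$. A \emph{test scheme} is an affine scheme of finite type over $S_0$, and prestacks are taken over $S_0$. For a test scheme $S$, let $\Sigma\subset X\times S$ be the sum of the graphs of $\ul x_0$.

All our categories are $\D(S_0)$-modules. For a $\D(S)$-module $E$ and $T\to S$, we put $E_T=\D(T)\otimes_{\D(S)}E$.

\sssec{}
The source and target of $\Phi$ satisfy Zariski descent in $S_0$, compatibly with $\Phi$, and smoothness passes to open subsets of $S_0$. We may therefore assume that $\ul x_0$ takes values in an affine open $X'\subset X$.

\section{Background}\label{s:background}

\ssec{Crystals of categories}

\sssec{}
A \emph{crystal} on a prestack $Z$ assigns a $\D(S)$-module category to each $S\to Z$, compatibly with base change. On a categorical prestack it also assigns transition functors to arrows, see \cite[Sect.~C.2]{CFGY}. We write $\Gamma(Z,-)$ for strict sections, and $\ul E$ for the constant crystal with fiber $E$.

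The word \emph{locally}, unqualified, refers to the topology generated by \'etale surjections and finite surjections. Crystals and their sections satisfy descent for it. For \'etale covers this follows from fppf descent and the 1-affineness of de Rham prestacks \cite{Ga2}. For a finite surjection $T\to S$ it follows from proper descent, $\D(S)\simeq|\D(T^\bullet)|$, and the self-duality of $\D(T)$ as a $\D(S)$-module. Thus crystals and their sections are unchanged by sheafification.

\sssec{}
A $\D(S)$-linear functor is \emph{ULA} if it has a continuous $\D(S)$-linear right adjoint. Such an adjunction is preserved by base change. An object is ULA if the functor out of $\D(S)$ that it defines is ULA.

\begin{lem}\label{l:ULA}
Let $F:E_1\to E_2$ be $\D(S)$-linear.

\noindent{\em(a)} If $F$ is ULA and is an equivalence over each stratum of a finite stratification of $S$, then $F$ is an equivalence.

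\noindent{\em(b)} If $E_1$ is generated by the images of ULA functors $v_\alpha$, and each $F\circ v_\alpha$ is ULA, then $F$ is ULA.
\end{lem}

\begin{proof}
Every object is a finite iterated extension of the direct images of its restrictions to the strata. So isomorphisms are detected on strata. Applying this to the unit and counit gives (a).

In (b), the right adjoints $v_\alpha^R$ are continuous, linear and jointly conservative. The functors $v_\alpha^R\circ F^R$ are continuous and linear, so the same holds for $F^R$.
\end{proof}

\ssec{The loop group}

\sssec{}
A \emph{level} $\kappa$ is a $\BG_m$-gerbe on the de Rham prestack of the local Hecke groupoid $\fL^+(G)\backslash\fL(G)/\fL^+(G)$ over the Ran space, which is multiplicative, unital and factorizable. Kac--Moody levels, integral or not, are examples. The trivial gerbe gives the setting of \cite{CFGY}.

We write $\D_\kappa$ for twisted D-modules, using the $*$-theory in infinite type \cite[Appendix A]{CFGY}. A point $y:S\to\Gr_G$ gives an invertible $\D(S)$-module $\bL_y=\D_\kappa(S)$.

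\sssec{}\label{sss:loop}
From now on $\fL(G)$ is the loop group at $\ul x_0$. For $n\geq0$, let $K_n\subset\fL^+(G)$ be the subgroup of arcs that are trivial on $n\Sigma$. It is pro-unipotent for $n\ge1$. Put
$$\CH=\D_\kappa(\fL(G)),\qquad \CH_n=\D_\kappa(\fL(G)/K_n).$$

We use the following standard facts, cf.\ \cite[Appendix B]{CFGY}. The left $\CH$-module $\CH$ is the colimit of the $\CH_n$. For an $\CH$-module $C$ and $n\ge1$, we have $\Funct_\CH(\CH_n,C)=C^{K_n}$. This is a full subcategory of $C$, the inclusion is ULA, and $C=\on{colim}_nC^{K_n}$.

\ssec{Factorization module categories}

\sssec{}
Let $\Ran$ be the unital Ran space. Thus $\Ran(S)$ is the poset of finite, possibly empty, subsets $\ul x\subset X(S)$. Let $\Ran_{\ul x_0}$ parametrize the subsets containing $\ul x_0$. Put $\bA=\D_\kappa(\Gr_G)$.

An object $\bM\in\bA\mmod^\fact_{\ul x_0}$ is a crystal on $\Ran_{\ul x_0}$ with coherently associative equivalences $\bA_{\ul z}\otimes\bM_{\ul x}\simeq\bM_{\ul z\sqcup\ul x}$ for disjoint $\ul z$ and $\ul x$. See \cite[Sect.~C.5]{CFGY}. We write $M=\bM_{\ul x_0}$.

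The transition functors $\bM_{\ul x}\to\bM_{\ul x'}$ for $\ul x\subset\ul x'$ are called \emph{unit insertions}. We call $\bM$ \emph{tight} if they are all ULA, cf.\ \cite[Sect.~C.16.1]{GLC2}.

\sssec{}
Let $R_p\subset\Ran^p\times\Ran_{\ul x_0}$ be the locus of pairwise disjoint configurations. As for modules over any commutative algebra \cite[Sect.~4.5.1]{HA}, coherent compatibility of a functor with the module structures is expressed by the cobar construction:
\begin{equation}\label{e:cobar}
\Funct^\fact(\bM_1,\bM_2)=\underset{[p]\in\Delta}{\on{Tot}}\ \Funct_{R_p}\big(\bA^{\boxtimes p}\boxtimes\bM_1,\ \on{union}^*\bM_2\big).
\end{equation}
The terms on the right are categories of strict morphisms of crystals on $R_p$.

\ssec{Rational loops}

\sssec{}
Let $\Rat(S)$ be the group of maps to $G$ defined on a fiberwise dense open subset of $X\times S$, up to shrinking. Let $\Rat_n(S)$ be the subgroup of maps that are regular near $\Sigma$ and equal to $1$ on $n\Sigma$. Put
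$$W_n=\Rat/\Rat_n,$$
the quotient of presheaves of sets. It has a base point $1$.

\sssec{}\label{sss:chart}
The variety $G$ is rational, by the Levi and Bruhat decompositions. Fix an open $U\subset G$ containing $1$, and an open embedding $U\subset\BA^d$ sending $1$ to $0$.

Let $\Rat^U\subset\Rat$ be the open subfunctor of maps that send the generic point of each fiber to $U$. It is also an open subfunctor of $d$-tuples of rational functions.

For $n\ge1$ we have $\Rat_n\subset\Rat^U$. In these coordinates $\Rat_n(S)$ is the $\CO(S)$-module of all tuples that are regular near $\Sigma$ and vanish on $n\Sigma$.

\begin{lem}\label{l:generic}
Let $T$ be an affine scheme of finite type.

\noindent{\em(a)} Let $\Omega\subset T\times X'\times\BA^r$ be an open subset that surjects onto $T$. There is a map $\gamma:X'\to\BA^r$ whose graph meets every fiber of $\Omega\to T$.

\noindent{\em(b)} If the zero locus of an ideal of $\CO(X'\times T)$ contains no fiber over $T$, then the ideal contains a function that is nonzero on every fiber.
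\end{lem}

\begin{proof}
The complement of $\Omega$ is defined by elements of $\CO(T)\otimes V$, for some finite-dimensional subspace $V\subset\CO(X')[z_1,\dots,z_r]$. It suffices to find $\gamma$ such that substitution of $\gamma$ is injective on $V$.

Choose a nonconstant $t\in\CO(X')$ and put $\gamma=(t^N,t^{N^2},\dots,t^{N^r})$. The nonzero coefficients of elements of $V$ have bounded order at a given pole of $t$. So for $N\gg0$, distinct monomials contribute terms of distinct orders. This proves (a).

For (b), take generators $f_i$ of the ideal and apply (a) to $\{\sum f_iz_i\neq0\}$.
\end{proof}

\section{The functor and its full faithfulness}\label{s:statement}

\ssec{The statement}

\sssec{}
For $\ul x\in\Ran_{\ul x_0}(S)$, let $Y_{\ul x}$ classify $G$-bundles on $X$ with a trivialization off $\ul x$ and a trivialization on the formal completion of $\Sigma$. The group $\fL(G)$ acts on the right by regluing.

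Put $Y^n=Y/K_n$, so that $Y^0=\Gr_G$. Each $Y^n_{\ul x}$ is a separated ind-scheme of ind-finite type. For reductive $G$, the ind-scheme $Y^0_{\ul x}$ is ind-proper over $S$. See \cite[Theorem 3.1.3]{Zh}.

\sssec{}
The categories $\bB=\D_\kappa(Y)$ and $\bB_n=\D_\kappa(Y^n)$ are factorization $\bA$-modules, and $\CH$ acts on $\bB$ on the right. As in \cite[Sect.~2.1]{CFGY}, define
$$\Phi(C)=\bB\underset{\CH}\otimes C.$$
Then $\Phi(C)_{\ul x_0}=C$ and $\Phi(\CH_n)=\bB_n$. The right adjoint of $\Phi$ is
$$\Psi(\bM)=\Funct^\fact(\bB,\bM).$$
Theorem A is the following statement.

\begin{thm}\label{t:A}
For $G$ connected, the functor $\Phi:\CH\mmod\to\bA\mmod^\fact_{\ul x_0}$ is fully faithful.
\end{thm}

\ssec{Reduction to generators}\label{ss:reduction}

Both sides of
$$\Funct_\CH(C_1,C)\to\Funct^\fact(\Phi(C_1),\Phi(C))$$
turn colimits in $C_1$ into limits, and tensor products with DG categories into cotensors. The modules $\CH_n$ generate $\CH\mmod$ under these operations. So it suffices to prove that
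\begin{equation}\label{e:goal}
C^{K_n}\to\Funct^\fact(\bB_n,\Phi(C))
\end{equation}
is an equivalence for every $C$ and every $n\geq1$.

\section{A reformulation: crystals on the space of germs}\label{s:germs}

In this section we identify the target of \eqref{e:goal} with a category of sections over $W_n$.

\ssec{Objects supported at a point}

\sssec{}
Let $\bM$ be a factorization module category and let $y\in Y^0_{\ul x}(S)$. Put $\bM[y]=\bL_y^{-1}\otimes\bM_{\ul x}$.

Choose a finite stratification of $S$ such that, on each stratum, any two sections in $\ul x$ are equal or disjoint. We call it \emph{adapted}. On a stratum we have $\ul x=\ul x'\sqcup\ul x_0$ and $y=y'\sqcup y_0$, and
$$\bM_{\ul x}\simeq\D_\kappa(\Gr_{G,\ul x'})\otimes M.$$
The section $y'$ is a closed embedding, so $y'_*\otimes\on{id}$ is fully faithful, with right adjoint $y'^!\otimes\on{id}$.

Let $\bM^y\subset\bM[y]$ be the full subcategory of objects whose restriction to each stratum lies in the image of $y'_*\otimes\on{id}$. Refining the stratification does not change this condition.

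\begin{lem}\label{l:support}
The inclusion $\bM^y\subset\bM[y]$ is ULA, and its formation commutes with base change.
\end{lem}

\begin{proof}
Let $\bM^{\neg y}$ consist of the objects whose restriction to each stratum is killed by $y'^!\otimes\on{id}$. Both subcategories are cocomplete $\D(S)$-submodules. Together they generate $\bM[y]$, since they do so on each stratum.

We claim that $\Hom(\CF,\CG)=0$ for $\CF\in\bM^y$ and $\CG\in\bM^{\neg y}$. We may assume that $\CG$ is a direct image from one stratum $S_b$. Let $\ul x'\subset\ul x$ be the set of sections disjoint from $\ul x_0$ over $S_b$, and let $\ul x''$ be its complement.

These two sets are disjoint over an open neighborhood of $S_b$. Since $\CG$ is a direct image from that neighborhood, we may replace $S$ by it. Then
$$\bM_{\ul x}\simeq\D_\kappa(\Gr_{G,\ul x'})\otimes\bM_{\ul x''}.$$
The object $\CF$ lies in the image of $y'_*\otimes\on{id}$, as can be checked on strata. The object $\CG$ is killed by the right adjoint of this functor. This proves the claim.

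We have obtained a $\D(S)$-linear semi-orthogonal decomposition. Base change preserves both of its components, and the lemma follows.
\end{proof}

\ssec{Factorization functors as sections}

\sssec{}
Let $Z^n_p$ be the categorical prestack over $R_p$ of tuples $(z_1,\dots,z_p,y)$, with $z_i\in\Gr_G$ and $y\in Y^n$ lying over disjoint configurations. Its arrows enlarge the configurations.

These prestacks form a simplicial object. The zeroth face forgets $z_1$, the other faces take disjoint unions of neighboring entries, and the degeneracies insert the empty configuration. Let $Z^n(S)$ be the space obtained by inverting all arrows in $Z^n_\bullet(S)$ and taking the geometric realization.

\sssec{}
The functors $z_*:\bL_z\to\bA_{\ul z}$ are compatible with products and units, because these structures come from the factorization space $\Gr_G$. Restrict the module structure of $\bM$ along them and cancel the twist. This gives functors
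$$\delta_z\boxtimes-:\bM[y]\to\bM[z\sqcup y]$$
that are coherently associative in $z$ and compatible with unit insertion.

These functors and the unit insertions preserve the full subcategories $\bM^y$, and induce equivalences between them over adapted strata. If $\bM$ is tight, they are ULA. By Lemmas \ref{l:support} and \ref{l:ULA}(a), they then induce equivalences over all of $S$.

Hence, for tight $\bM$, the categories $\bM^y$ form a crystal $\bM^\delta$ on $Z^0$. We use the same symbol for its pullback to $Z^n$.

\begin{prop}\label{p:sections}
If $\bM$ is tight, then $\Funct^\fact(\bB_n,\bM)\simeq\Gamma(Z^n,\bM^\delta)$, naturally in $\bM$.
\end{prop}

\begin{proof}
Let $Z\to S$ be an ind-scheme of ind-finite type. Then $\D_\kappa(Z)$ is the colimit of the $\D_\kappa(T)$, for test schemes $T\to Z$, under direct images. The self-duality of $\D(T)$ over $\D(S)$ gives
$$\Funct_{\D(S)}(\D_\kappa(Z),E)\simeq\lim_{T\to Z}\bL_T^{-1}\otimes E_T.$$
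So the $p$-th term of \eqref{e:cobar}, for $\bM_1=\bB_n$ and $\bM_2=\bM$, is the category of sections of
$$(z_1,\dots,z_p,y)\mapsto\bM[z_1\sqcup\dots\sqcup z_p\sqcup y]$$
over $Z^n_p$. The zeroth coface is pullback followed by $\delta_{z_1}\boxtimes-$. The other structure maps are pullbacks.

Let $F$ be an object of the totalization, and let $F_y\in\bM[y]$ be the value of its zeroth component. Over an adapted stratum, the isomorphism between the two cofaces reads $F_{y'\sqcup y_0}\simeq\delta_{y'}\boxtimes F_{y_0}$. Thus $F_y\in\bM^y$. The higher components are images of the zeroth one, so they satisfy the support condition too.

We may therefore replace each $\bM[y]$ by $\bM^y$ without changing the totalization. The result is $\Gamma(Z^n,\bM^\delta)$.
\end{proof}

\ssec{Germs}

\sssec{}
Let $\Germ_n(S)$ be the set of $G$-bundles on a neighborhood of $\Sigma$ in $X\times S$, trivialized on $n\Sigma$ and on a fiberwise dense open subset, up to shrinking and isomorphism. These objects have no automorphisms.

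Taking the germ along $\Sigma$ defines a map $Z^n\to\Germ_n$. Viewing a rational loop as a generic trivialization of the trivial bundle defines an injection $W_n\to\Germ_n$.

\begin{prop}\label{p:germs}
For $n\geq0$, both maps $Z^n\to\Germ_n\leftarrow W_n$ become equivalences after sheafification.
\end{prop}

\begin{proof}
\emph{Injectivity of the first map.} Let $R$ be a local ring of a test scheme. Call a section in $X(R)$ \emph{near} if it meets $\Sigma$ over the closed point, and \emph{far} otherwise. Every near section is disjoint from every far one.

Splitting $y$ into its far and near parts gives
$$Z^n_p(R)\simeq\big(\Gr_G^{\rm far}(R)^{p+1}\big)_{\rm disj}\times Y^{n,\rm near}(R).$$
As $p$ varies, the first factor is an augmented simplicial category over a point. It has an extra degeneracy, given by appending the empty configuration. So its realization is contractible.

The second factor is independent of $p$. Inverting its arrows gives the filtered colimit of the sets $Y^n_{\ul x}(R)$ over near configurations $\ul x$. This set injects into the stalk of $\Germ_n$. Indeed, a neighborhood of $\Sigma$ contains all near graphs, so an isomorphism of germs glues with the given trivializations off $\ul x$.

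The Zariski topos of a finite-dimensional noetherian scheme is hypercomplete \cite[Sects.~7.2.1 and 7.2.4]{HTT}. Hence the Zariski sheafification of $Z^n$ is a subsheaf of that of $\Germ_n$.

\medskip
\emph{Local surjectivity of the first map.} Take a germ defined on $O\subset X'\times S$ and trivialized on $O'$. By Lemma \ref{l:generic}(b), there is a fiberwise nonzero function $q$ that vanishes on $\Sigma$ and on the complement of $O'$. Its zero scheme is quasi-finite and flat over $S$.

\'Etale-locally on $S$, this zero scheme has an open and closed part $Q$, finite over $S$, with $\Sigma\subset Q\subset O$ as sets. After a finite flat cover, $Q$ is the union of the graphs of some $\ul x\supset\ul x_0$. Glue the given bundle near $Q$ to the trivial bundle off $Q$. This lifts the germ to $Y^n_{\ul x}$.

\medskip
\emph{Local surjectivity of the second map.} By the previous step, we may assume that the bundle extends to $\overline X\times S$, where $\overline X$ is the smooth completion of $X$.

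By \cite[Theorem 1]{DS}, a bundle under a connected reductive group on $\overline X\times S$ admits a Borel reduction after an \'etale cover of $S$. Applying this to the reductive quotient of $G$ gives a reduction to a Borel subgroup of $G$. Bundles under a connected solvable group are trivial over semi-local rings. So, locally on $S$, our bundle is trivial near $\Sigma$.

It remains to lift a map $n\Sigma\to G$ to a neighborhood of $\Sigma$. Locally on $S$ it lands in a translate of $U$, and we lift its coordinates.
\end{proof}

Consequently, we may regard $\bM^\delta$ as a crystal on $W_0$, and
\begin{equation}\label{e:sections}
\Funct^\fact(\bB_n,\bM)\simeq\Gamma(W_n,\bM^\delta).
\end{equation}
Restriction to the base point sends a factorization functor to its value on $\delta_1\in\CH_n$.

\ssec{The crystal attached to a representation}

\sssec{}
The trivializations of a bundle on the formal completion of $\Sigma$ form a $K_0$-torsor over $\Germ_0$. Over $\Germ_n$ it reduces to $K_n$. For $C\in\CH\mmod$, let $\wt C$ be the twist of $C$ by this torsor.

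\begin{lem}\label{l:twist}
The module $\Phi(C)$ is tight, and $\Phi(C)^\delta\simeq\wt C$.
\end{lem}

\begin{proof}
Consider the maps $Y^n_{\ul x}\to Y^n_{\ul x'}$ for $\ul x\subset\ul x'$. For a lift $\hat y\in Y_{\ul x}(S)$ of $y$, consider also the orbit maps
$$S\times\fL(G)/K_n\to Y^n_{\ul x},\qquad g\mapsto\hat y g.$$
All of these are ind-closed embeddings, because $G$ is affine and bounding the order of a pole is a closed condition. Their direct images are therefore fully faithful and ULA.

By base change, these adjunctions are compatible as $n$ varies. In the limit they give adjunctions of right $\CH$-modules, which we may tensor with $C$. The first family of maps then gives tightness. The second gives a fully faithful ULA functor $C_S\to\Phi(C)[y]$.

Over an adapted stratum, this functor is the action of a point of $\fL(G)$ followed by $\delta_{y'}\boxtimes-$. So its image is $\Phi(C)^y$ over each stratum, and hence over $S$.

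The orbit maps commute with unit insertion and disjoint union, and are equivariant under changing $\hat y$ by $K_0$. The resulting equivalences therefore assemble to $\wt C\simeq\Phi(C)^\delta$.
\end{proof}

\ssec{Smooth modules}

\sssec{}
Let $\bM$ be tight. For a scheme $B$ of finite type over $S_0$ and $g\in\Rat(B)$, let $\bM^g$ be the pullback of $\bM^\delta$ along $g$. If $g\in\Rat_0(B)$, then $\bM^g=M_B$ canonically. We denote the coordinate on $\BA^1$ by $s$.

\begin{defn}\label{d:smooth}
A ULA functor $u:N\to M$ of $\D(S_0)$-modules has \emph{conductor $\le n$}, where $n\geq1$, if the following holds. Let $S$ be a test scheme, let $B\subset\BA^1\times S$ be open, and let $g\in\Rat(B)$ lie in $\Rat_n$ over $B^\circ=\{s\ne0\}$. Then
$$u_{B^\circ}:N_{B^\circ}\to M_{B^\circ}=\bM^g|_{B^\circ}$$
extends to a ULA functor $N_B\to\bM^g$.

The module $\bM$ is \emph{smooth} if it is tight and the images of ULA functors of finite conductor generate $M$.
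\end{defn}

When $S_0$ is a point, a ULA functor $\Vect\to M$ is the same as a compact object. This recovers the notion of conductor from the Introduction. Together with Theorem A, the next statement gives Theorem B.

\begin{thm}\label{t:B}
Let $G$ be connected.

\noindent{\em(a)} Each $\Phi(C)$ is smooth.

\noindent{\em(b)} If $\bM$ is smooth, the counit $\Phi(\Psi(\bM))\to\bM$ induces an equivalence on the crystals $(-)^\delta$. In particular, $\Psi(\bM)\simeq M$, so $M$ has a canonical action of $\CH$.

\noindent{\em(c)} If $\bM$ is smooth and $G$ is reductive, the counit is an equivalence.
\end{thm}

\section{The geometric input: rigidity}\label{s:rigid}

Fix $n\ge1$. In this section we prove:

\ssec{The statement, and a descent lemma}

\begin{thm}\label{t:rigid}
For every $\D(S_0)$-module $E$, the pullback functor $E\to\Gamma(W_n,\ul E)$ is an equivalence.
\end{thm}

\sssec{}
Let $\Delta^\bullet$ be the cosimplicial scheme of algebraic simplices. Call a presheaf of sets $F$ \emph{contractible} if $F(S\times\Delta^\bullet)$ is weakly contractible for every $S$. A presheaf of $\CO$-modules is contractible, by scaling.

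\begin{lem}\label{l:descent}
Let $Z\to Z'$ be a map of presheaves of sets whose base change to any test scheme $S$ is isomorphic to $S\times F$, with $F$ contractible. For any crystal on $Z'$, pullback of sections from $Z'$ to $Z$ is fully faithful.

A section $\sigma$ over $Z$ lies in its image provided that $\sigma_z$ and $\sigma_{z'}$ are isomorphic whenever $z,z'\in Z(T)$ have the same image in $Z'(T)$.
\end{lem}

\begin{proof}
Passing to the limit over $S\to Z'$, we may assume that $Z'=S$. The crystal is then a $\D(S)$-module $E$. For $T\to S$, let $E^{\rm const}_T\subset E_T$ be the full subcategory of objects isomorphic to a pullback from $E$.

Pullback along $\BA^1\times T\to T$ is fully faithful, so $T\mapsto E_T^{\rm const}$ is $\BA^1$-invariant. An $\BA^1$-invariant presheaf takes the same value on $F$ as on $|F(-\times\Delta^\bullet)|$, see \cite[Sect.~2.3]{MV}. The latter is a point. Hence $E$ is equivalent to the full subcategory of sections over $S\times F$ all of whose values lie in $E^{\rm const}$.

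Choose $z_0\in Z(S)$. By assumption, each value of $\sigma$ is isomorphic to a pullback of $\sigma_{z_0}$. So $\sigma$ lies in this subcategory.
\end{proof}

\ssec{Two kinds of homotopies}

\begin{lem}\label{l:contractible}
The presheaves $\Rat_n$ and $\Rat$ are contractible.
\end{lem}

\begin{proof}
For $\Rat_n$ this follows from Sect.~\ref{sss:chart}.

Let $g\in\Rat(T)$. Since $G$ is irreducible, Lemma \ref{l:generic}(a) gives $\gamma\in U(k(X))$ with $\gamma g\in\Rat^U(T)$. Apply the same lemma over $T\times\BA^1$, with coordinate $v$ on $\BA^1$. It gives $\gamma'\in U(k(X))$ such that
$$(1-v)\cdot\gamma g+v\cdot\gamma'\in\Rat^U(T\times\BA^1).$$
The lemma applies because the open condition on $\gamma'$ is nonempty both for $v=0$ and for $v\neq0$.

After left multiplication by $\gamma^{-1}$, this formula is an $\BA^1$-homotopy from the inclusion of the subpresheaf generated by $g$ to a constant map. Take $T$ to be a finite disjoint union of schemes $S\times\Delta^r$. We conclude that the inclusion of any finite subcomplex of $\Rat(S\times\Delta^\bullet)$ is null-homotopic.
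\end{proof}

\sssec{}
Let $P(S)\subset\Rat(\BA^1\times S)$ be the subgroup of elements $h$ that lie in $\Rat_n$ over $\{s\ne0\}$. We call them \emph{paths}, and write $h(0)\in\Rat(S)$ for the restriction to $s=0$.

\begin{lem}\label{l:paths}
The homomorphism $P(S)\to\Rat(S)$, $h\mapsto h(0)$, is surjective for every $S$. Its kernel $P^0$ is contractible.
\end{lem}

\begin{proof}
Write $g=\gamma^{-1}\cdot(\gamma g)$ as in the previous proof. This shows that $\Rat^U(S)$ generates $\Rat(S)$. So it suffices to lift $g\in\Rat^U(S)$, viewed as a tuple of rational functions.

Let $I\subset\CO(X'\times S)$ be the ideal of $\Sigma$. Consider the ideal of those $q\in I$ for which all entries of $qg$ lie in $I^n$. It is the unit ideal on a fiberwise dense open subset. By Lemma \ref{l:generic}(b) it contains a fiberwise nonzero $q$.

Define $h=qg/(q+s)$, as in \eqref{e:path}. Over $s\ne0$, the denominator is invertible along $\Sigma$, so $h$ lies in $\Rat_n$. Over $s=0$, the denominator is fiberwise nonzero and $h=g$. Thus $h\in\Rat^U(\BA^1\times S)$ is the required path.

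An element of $P^0(S)$ is generically $U$-valued on every fiber. So $P^0(S)$ is the set of tuples of rational functions that vanish at $s=0$ and, over $s\neq0$, are regular near $\Sigma$ and vanish on $n\Sigma$. This is an $\CO(S)$-module.
\end{proof}

\ssec{Proof of Theorem \ref{t:rigid}}

\sssec{}
Let $\CF\in\Gamma(W_n,\ul E)$. For $g\in\Rat(S)$, write $\CF_g\in E_S$ for its value.

By Lemmas \ref{l:descent} and \ref{l:contractible}, both pullback functors
$$E\to\Gamma(\Rat,\ul E)\leftarrow\Gamma(W_n,\ul E)$$
are fully faithful. Moreover, it suffices to prove that $\CF_g\simeq\CF_1$ for every $g$.

\sssec{}
We first construct specialization maps. Let $j:\BG_m\to\BA^1$ and $i:\{0\}\to\BA^1$ be the inclusions. We have $i^!j_!\omega\simeq k\oplus k[1]$, and the natural map $i^!j_!\omega\to i^!\omega=k$ has a section. Fix one.

For $g\in\Rat(S)$ and $h\in P(S)$, the object $\CF_{gh}\in\D(\BA^1)\otimes E_S$ restricts to $\omega\boxtimes\CF_g$ over $\BG_m$. Adjunction gives a map
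$$j_!\omega\boxtimes\CF_g\to\CF_{gh}.$$
Applying $i^!$ and using our section, we obtain
$$\on{sp}_h:\CF_g\to\CF_{g\cdot h(0)}.$$
This map commutes with base change in $S$. It is the identity when $h=1$.

\sssec{}\label{sss:invariance}
We claim that, for any $g\in\Rat(S\times\BA^1)$, the object $\CF_g$ is a pullback from $S$.

Let $v,v'$ be the coordinates on $\BA^2$. By Lemma \ref{l:paths}, choose $h_1\in P(S\times\BA^2)$ with endpoint $g(v)^{-1}g(v')$. Put
$$h(v,v')=h_1(v,v)^{-1}\cdot h_1(v,v').$$
This path has the same endpoint, and it equals $1$ on the diagonal $v=v'$. We obtain a morphism
$$\on{sp}_h:\pr_1^!\CF_g\to\pr_2^!\CF_g$$
in $E_S\otimes\D(\BA^1)\otimes\D(\BA^1)$, whose restriction to the diagonal is the identity of $\CF_g$.

Let $\rho:E_S\otimes\D(\BA^1)\to E_S$ be the functor $\on{id}\otimes\Hom(\omega,-)$. The right adjoint of $\pr_1^!$ applies $\Hom(\omega,-)$ to the last factor. So $\on{sp}_h$ factors through the counit
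$$\pr_1^!(\pr_1^!)^R\pr_2^!\CF_g\simeq\rho(\CF_g)\boxtimes\omega\boxtimes\omega\to\pr_2^!\CF_g.$$
Restricting to the diagonal shows that $\CF_g$ is a retract of $\rho(\CF_g)\boxtimes\omega$. Pullback from $S$ is fully faithful, so its image is closed under retracts. This proves the claim.

\sssec{}
Given $g\in\Rat(S)$, choose a path $h$ with $h(0)=g$. By Sect.~\ref{sss:invariance}, the fibers of $\CF_h$ at $s=0$ and $s=1$ are isomorphic. They are $\CF_g$ and $\CF_1$.
\qed

\section{Proof of Theorem \ref{t:A}}\label{s:proofA}

\ssec{Sections of the twisted crystal}

\begin{prop}\label{p:twisted}
For $C\in\CH\mmod$ and $n\ge1$, restriction to the base point is an equivalence from $\Gamma(W_n,\wt C)$ onto $C^{K_n}\subset C$.
\end{prop}

\begin{proof}
For $m\ge n$, the subgroup $K_m$ is normal in $K_n$. So $C^{K_m}$ defines a subcrystal $\wt C_m\subset\wt C$ on $W_n$, with ULA inclusion. Its pullback to $W_m$ is constant. Every section of $\wt C$ is the colimit of its projections to the $\wt C_m$.

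Let $\CF$ be a section of $\wt C_m$ over $W_n$, and let $c\in C^{K_m}$ be its value at the base point. By Theorem \ref{t:rigid}, the pullback of $\CF$ to $W_m$ is the constant section $c$.

After sheafification, the fiber of $W_m\to W_n$ over the base point is $K_n/K_m$. Since $\CF$ comes from $W_n$, its restriction to this fiber is the coaction of $K_n/K_m$ on $c$, up to inversion on the group. This coaction is therefore constant. The group $K_n/K_m$ is unipotent, so $c\in C^{K_n}$.

It follows that $\CF$ takes values in $\wt C_n$. Passing to colimits, every section of $\wt C$ takes values in $\wt C_n$. This crystal is constant with fiber $C^{K_n}$, and Theorem \ref{t:rigid} finishes the proof.
\end{proof}

\ssec{Conclusion}

\sssec{}
By \eqref{e:sections} and Lemma \ref{l:twist}, the target of \eqref{e:goal} is $\Gamma(W_n,\wt C)$. The functor $\Phi$ preserves the fiber at $\ul x_0$. So the composite of \eqref{e:goal} with restriction to the base point is the inclusion $C^{K_n}\subset C$. By Proposition \ref{p:twisted}, the functor \eqref{e:goal} is an equivalence.
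\qed

\begin{rem}\label{r:disconnected}
Theorem \ref{t:A} fails for every disconnected $G$, already for one fixed point and the trivial level. Proposition \ref{p:sections} and Lemma \ref{l:twist}, applied over $Z^1$, do not use connectedness. They give $\Funct^\fact(\bB_1,\Phi(\Vect))\simeq\D(Z^1)$.

A generic trivialization of a $\pi_0(G)$-bundle extends over $x_0$. Comparing it with the level structure defines a surjection $Z^1\to\pi_0(G)$. Thus $\D(Z^1)$ is a nontrivial product of categories, whereas $\Vect^{K_1}=\Vect$.
\end{rem}

\section{Proof of Theorem \ref{t:B}}\label{s:proofB}

Part (a) follows from Lemma \ref{l:twist}. Indeed, the inclusion $C^{K_n}\subset C$ extends to a ULA morphism from a constant crystal to $\wt C$ over all of $W_n$. So it has conductor $\le n$, and these inclusions generate $C$.

For the converse, we first show that the extensions in Definition \ref{d:smooth} can always be made coherent.

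\ssec{From extensions along paths to global sections}\label{ss:nearby}

\begin{prop}\label{p:extend}
Let $\bM$ be tight, and let $u:N\to M$ have conductor $\le n$. There is a morphism of crystals $\wt u:\ul N\to\bM^\delta$ on $W_n$ that is ULA at every point and equals $u$ at the base point.
\end{prop}

The proof occupies the rest of this subsection.

\sssec{}
Let $\Lambda$ be the ind-unipotent local system on $\BG_m$ spanned by the powers of $\log s$. The logarithm of its monodromy is surjective with one-dimensional kernel. So we can shift $\Lambda$ to arrange that $i^!j_!\Lambda\simeq k$.

Let $h\in P(S)$, and choose a ULA extension $u_h:N_{\BA^1\times S}\to\bM^h$. For $a\in N_S$, the object $j_!\Lambda\boxtimes a$ is left orthogonal to all objects supported on $s=0$. The same holds for its image under $u_h$, since the right adjoint of $u_h$ is linear. Therefore
$$u_h(j_!\Lambda\boxtimes a)=j_!\big(\Lambda\boxtimes u(a)\big),$$
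where the right side is the value of the partially defined left adjoint of $j^!$. In particular it does not depend on the choice of $u_h$.

\sssec{}
These objects generate a $\D(S)$-submodule of $\bM^h$ on which $j^!$ is fully faithful. Base change preserves these submodules, as one sees by pulling back $u_h$.

Consequently the morphism $a\mapsto\Lambda\boxtimes u(a)$, which is defined coherently over all of $P$, lifts uniquely through $j^!$ to these submodules. Apply $i^!$. We obtain a morphism of crystals $\psi$ on $P$, with values
$$\psi_h:N_S\to\bM^{h(0)}.$$
By construction,
\begin{equation}\label{e:psi}
\psi_h\simeq u_h|_{s=0}\quad\text{for every ULA extension }u_h.
\end{equation}
Thus each $\psi_h$ is ULA, and $\psi_1\simeq u$. Also, $\psi_h$ depends only on the map $\BA^1\times S\to W_n$ defined by $h$.

\sssec{}\label{sss:independence}
We claim that $\psi_h\simeq\psi_{h'}$ whenever $h,h'\in P(S)$ have the same endpoint in $W_n(S)$.

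Multiply $h'$ on the right by an element of $\Rat_n(S)$. This does not change $\psi_{h'}$, and allows us to assume that $h'=h\ell$ with $\ell\in P^0(S)$. In coordinates we can write $\ell=s\ell'$, where $\ell'$ is a tuple of rational functions.

Introduce a new coordinate $w$. Let $B\subset\BA^1_s\times\BA^1_w\times S$ be the open subset over which the tuple $w\ell'$ lies in $\Rat^U$. It contains the loci $\{w=0\}$, $\{w=s\}$ and $\{s\neq0\}$. Over the last of these, $w\ell'$ lies in $\Rat_n$.

Apply Definition \ref{d:smooth} to $h\cdot(w\ell')\in\Rat(B)$. The resulting ULA extension restricts along $w=0$ to an extension for $h$, and along $w=s$ to an extension for $h'$. These two restrictions agree at $s=0$. The claim follows from \eqref{e:psi}.

\sssec{}
By Lemma \ref{l:paths}, the base change of $P\to W_n$ to any test scheme $S$ is isomorphic to $S\times P^0\times\Rat_n$. The presheaf $P^0\times\Rat_n$ is contractible.

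Apply Lemma \ref{l:descent} to the crystal of linear functors from $\ul N$ to $\bM^\delta$. By Sect.~\ref{sss:independence}, its section $\psi$ descends to $W_n$. This is the required $\wt u$.
\qed

\ssec{Constructing the action}

\sssec{}
Let $\bM$ be smooth. Choose ULA functors $u_\alpha:N_\alpha\to M$, of conductor $\le n_\alpha$, whose images generate $M$. Let $\wt u_\alpha$ be their extensions from Proposition \ref{p:extend}. The right adjoints $\wt r_\alpha$ of $\wt u_\alpha$ are again morphisms of crystals.

Put $C=\Psi(\bM)$. By adjunction and \eqref{e:sections},
$$C^{K_m}=\Gamma(W_m,\bM^\delta).$$
For $\hat y\in Y_{\ul x}(S)$ lying over $y$, the counit gives a functor $e_{\hat y}:C_S\to\bM^y$. On $C^{K_m}$ it evaluates a section at $\hat y$.

Write $\ev=e_1:C\to M$. For $g\in\fL(G)(S)$ we have $e_g=\ev\circ g$. Here and below we omit the twist by the invertible module $\bL_g$, which does not affect inclusions between submodules.

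\sssec{}
For $m\geq n_\alpha$, take global sections of the adjunction $(\wt u_\alpha,\wt r_\alpha)$ over $W_m$. By Theorem \ref{t:rigid}, this gives an adjunction $N_\alpha\rightleftarrows C^{K_m}$. It is compatible with evaluation at points and with increasing $m$.

Passing to the colimit, we obtain a $\D(S_0)$-linear adjunction
$$v_\alpha:N_\alpha\rightleftarrows C:w_\alpha.$$
After base change to $S$, it satisfies
\begin{equation}\label{e:BC}
e_{\hat y}\circ v_\alpha\simeq(\wt u_\alpha)_{\hat y},\qquad w_\alpha\simeq(\wt r_\alpha)_{\hat y}\circ e_{\hat y},
\end{equation}
the second isomorphism being the mate of the first.

Let $C'\subset C$ be generated by the images of the $v_\alpha$. The inclusion is ULA by Lemma \ref{l:ULA}(b), so $C'_S\subset C_S$ is a full subcategory. From \eqref{e:BC} we obtain
\begin{equation}\label{e:hom}
\Hom(c',c)\xrightarrow{\ \sim\ }\Hom(e_{\hat y}c',e_{\hat y}c),\qquad c'\in C'_S,\quad c\in C_S.
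\end{equation}

\sssec{}
First take $\hat y=1$. By \eqref{e:hom}, the restriction of $\ev$ to $C'_S$ is fully faithful. Its image contains generators of $M_S$, so it is an equivalence.

For any $c\in C_S$, \eqref{e:hom} now provides a map $c'\to c$, with $c'\in C'_S$, whose cone lies in $\ker(\ev)$. Hence $C'_S$ is exactly the left orthogonal of $\ker(\ev)\subset C_S$.

Next take $\hat y=g\in\fL(G)(S)$. For $c'\in C'_S$ and $c''\in\ker(\ev)$, we get
$$\Hom(gc',c'')=\Hom(c',g^{-1}c'')\simeq\Hom(e_gc',\ev(c''))=0.$$
Thus $g$ preserves $C'_S$.

\sssec{}
It follows that $C'$ is an $\CH$-submodule. Indeed, the action of $\CH$ on an object in the image of $v_\alpha$ factors through $\CH_{n_\alpha}$. This category is generated by direct images from test schemes $S\to\fL(G)/K_{n_\alpha}$. Each such map lifts to $\fL(G)$, since $K_{n_\alpha}$ is pro-unipotent.

\sssec{}
Consider the morphism $\Phi(C')\to\bM$ induced by the counit. It is an equivalence on the fiber at $\ul x_0$. By factorization, it is an equivalence over every adapted stratum.

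On the crystals $(-)^\delta$, it is given at $\hat y$ by $e_{\hat y}:C'_S\to\bM^y$. This functor is ULA by \eqref{e:BC} and Lemma \ref{l:ULA}(b). It is therefore an equivalence, by Lemma \ref{l:ULA}(a). Lifts $\hat y$ exist locally, so $\Phi(C')^\delta\simeq\bM^\delta$.

Taking sections over $W_m$ and using Proposition \ref{p:twisted}, we find that $(C')^{K_m}=C^{K_m}$ for all $m\geq1$. Hence $C'=C$. This proves part (b).

\ssec{The reductive case}

\sssec{}
Let $G$ be reductive and let $\ul x\in\Ran_{\ul x_0}(S)$. By Lemma \ref{l:ULA}(a), it remains to show that $\Phi(C)_{\ul x}\to\bM_{\ul x}$ is ULA.

Let $y:T\to Y^0_{\ul x}$ be a closed subscheme of finite type. The projection $p:T\to S$ is proper. For any factorization module category $\bM'$, the functor
\begin{equation}\label{e:generators}
\bL_y\otimes(\bM')^y\hookrightarrow(\bM'_{\ul x})_T\xrightarrow{\ p_*\ }\bM'_{\ul x}
\end{equation}
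is therefore ULA over $S$, by Lemma \ref{l:support}.

As $T$ varies, the images of these functors generate $\bM'_{\ul x}$. Indeed, joint conservativity of their right adjoints can be checked on adapted strata. There it follows from the joint conservativity of pullbacks to a family of schemes covering $\Gr_{G,\ul x'}$.

\sssec{}
By part (b), the counit carries the functors \eqref{e:generators} for $\Phi(C)$ to those for $\bM$. Lemma \ref{l:ULA}(b) now shows that it is ULA. This proves part (c).
\qed

\section{An addendum: local triviality is not enough}\label{s:example}

\ssec{A module of infinite conductor}

Take $G=\BG_m$, $X=\BA^1$ with coordinate $t$, $x_0=0$, and the trivial level.

\begin{prop}\label{p:example}
There is a tight module $\bM$ outside the image of $\Phi$ such that $\bM^y\simeq M_S$ for every $\ul x$ and every $y\in Y^0_{\ul x}(S)$.
\end{prop}

\begin{proof}
Let $H$ be the sheaf of abelian groups freely generated by $X-\{0\}$, and put $M=\D(H)$. Taking divisors maps the part of $\Gr_G$ over $X-\{0\}$ to $H$, compatibly with units and disjoint unions.

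Let $\bM$ be the crystal $\Phi(\Vect)\otimes M$, with its factorization equivalences composed with translation by these divisors. It is tight, and $\bM^y\simeq M_S$.

The origin of $H$ is closed: a sum $\sum\lambda_i[x_i]$ vanishes on a union of diagonals. So $\delta_0\in M$ is a nonzero compact object. Suppose that $\bM\simeq\Phi(C)$. By compactness, $\delta_0\in C^{K_n}$ for some $n\geq1$. Consider the path
$$h(s)=\frac{s^n-2^nt^n}{s^n-t^n}.$$
Its zeros and poles are sections over $\BA^1$, so $\bM^h\simeq\D(\BA^1\times H)$.

The section of $\wt C$ defined by $\delta_0$ gives a ULA object $\CF\in\bM^h$ with nonzero fiber at $s=0$. Over $s\ne0$, it is supported on the graph $\Gamma$ of $s\mapsto\pm\on{div}h(s)$, the sign depending on conventions.

This graph is closed in all of $\BA^1\times H$. To see this, take a test scheme with a point $(s,\sum\lambda_i[x_i])$, where the $x_i$ are invertible. The preimage of $\Gamma$ is closed in $\{s\ne0\}$. It is also contained in the closed set $\bigcup_i\{x_i=s\}$, which misses $\{s=0\}$.

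So the support of $\CF$ lies in the disjoint union of the closed sets $\Gamma$ and $\{s=0\}$. Hence $\CF$ has a ULA direct summand $i_*m$ with $m\ne0$. Tensoring it with the compact object $\mathcal D_{\BA^1}\in\D(\BA^1)$ must give a compact object. But the result is an infinite direct sum of copies of a shift of $i_*m$, a contradiction.
\end{proof}

\end{document}
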